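\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Optimal Diffusive Search in Every Dimension]
{The optimal time of a diffusive search for a random target in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ball of radius $\ep$ is hidden in $\R^d$, and its center has a known distribution $\mu$. It is sought by a diffusion with a fixed diffusion rate, whose drift is at our disposal. The drift may depend on space and time and need not be radial or a gradient, but its rate of entropy production is limited. For every $\mu$, every $\ep$ and every dissipation budget, we determine the least expected search time up to a factor that depends only on $d$. The answer is given by a deterministic problem about electrical networks. For small targets in dimension $d\ge2$ we also find exact constants. At small P\'eclet number, the optimum is given by Koopman's exponential law for time-dependent drifts, and by the square root law for time-independent drifts of bounded speed and for steady states. In this regime no steady state improves on equilibrium to leading order if $d\ge3$. In the plane there is a gain, which we calculate.
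\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{intro}

The optimization of diffusive searches has received much attention, largely in connection with stochastic resetting. Evans, Majumdar and Mallick \cite{EMM} compared resetting with diffusion in a potential, in order to see what a searcher gains by being out of equilibrium. Ku\'smierz, Bier and Gudowska-Nowak \cite{K} and Pinsky \cite{P} then asked for the best drift when the position of the target has a known distribution $\mu$. On the line, for symmetric $\mu$ without an atom at the origin, the least expected search time over time-independent drifts is
\begin{equation}\label{oned}
\frac2{D\log2}\Big(\int_0^\infty\mu(|a|>x)^{\frac12}dx\Big)^2,
\end{equation}
where $D$ is the diffusion rate. This value was found in \cite{K} and proved to be the infimum in \cite{P}.

Both papers pose the problem in higher dimensions. In \cite{K} it is asked which measure of the dispersion of $\mu$ replaces \eqref{oned}. In \cite{P} two obstacles are named. There is no formula for the expected hitting time, and the drift has to be restricted, since in the plane a fast rotation makes the search arbitrarily quick. Radial drifts are proposed there as a first step. Here we treat the problem with no symmetry assumption on either the drift or the target.

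By a \emph{drift} we mean a Borel function $b:[0,\infty)\times\R^d\to\R^d$ that is locally Lipschitz and of at most linear growth in $x$, uniformly on bounded time intervals. The searcher $X(\cdot)$ has generator $\frac D2\Delta+b(t,x)\cdot\nabla$. We write $B(x,r)$ for closed balls and put
$$
B_a=B(a,\ep),\qquad \tau_a=\inf\{t\ge0:X(t)\in B_a\}.
$$
Let $\rho_t$ be the density of $X(t)$ and let $J_t=b\rho_t-\frac D2\nabla\rho_t$ be its probability current. Both are calculated with no target present. The standard measure of the cost of driving a diffusion is its entropy production rate $\frac2D\int|J_t|^2/\rho_t$; see \cite{Se}. It vanishes in equilibrium, however steep the potential. For Brownian motion started from a point it equals $\frac d{2t}$. We allow the searcher to exceed this by a fixed amount $2V^2/D$, where $V\ge0$ has the units of a speed.
\medskip

\noindent\textbf{The Class $\mathcal D_V$ of Admissible Drifts.} A drift belongs to $\mathcal D_V$ if the process started from the origin satisfies
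\begin{equation}\label{class}
\int_{\R^d}\frac{|J_t|^2}{\rho_t}\,dx\le V^2+\frac{dD}{4t},\quad\text{for a.e. }t>0.
\end{equation}
The quantity to be determined is
$$
T=\inf_{b\in\mathcal D_V}\int_{\R^d}(E_0^{(b)}\tau_a)\,\mu(da).
$$
Our lower bounds on $T$ use only the following consequence of \eqref{class}:
\begin{equation}\label{length}
\int_0^t\!\int_{\R^d}|J_s|\,dx\,ds\le Vt+\sqrt{dDt}.
\end{equation}

The answer involves a deterministic design problem.
\medskip

\noindent\textbf{Networks.} A \emph{network of size $t$} is a pair $(\Gamma,\nu)$. Here $\Gamma$ is a connected finite union of segments containing the origin, $\nu$ is a measure on $\R^d$, and
$$
\text{length}(\Gamma)\le Vt+\sqrt{Dt},\qquad \nu(\R^d)\le Dt.
$$
The network \emph{reaches} $a$ if $\int|\nabla f|^2d\nu\ge1$ for every $C^1$ function $f:\R^d\to[0,1]$ that equals $0$ on $\Gamma$ and $1$ on $B_a$. Define
\begin{equation}\label{U}
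U(t)=\inf\big\{\mu(a\text{ is not reached by }(\Gamma,\nu)):\ (\Gamma,\nu)\text{ has size }t\big\}.
\end{equation}
One should think of $\Gamma$ as a perfect conductor and of $\nu$ as ordinary conducting material. A target is reached when its effective resistance to the origin is at most one, and in particular when it meets $\Gamma$. The set of reached points is closed, and $U$ is nonincreasing.

\begin{theorem}\label{thm1}
For each $d\ge1$ there is a constant $C_d$ such that, for every probability measure $\mu$ on $\R^d$ and all $\ep>0$, $D>0$ and $V\ge0$,
$$
\frac1{C_d}\int_0^\infty U(t)\,dt\ \le\ \inf_{b\in\mathcal D_V}\int_{\R^d}(E_0^{(b)}\tau_a)\,\mu(da)\ \le\ C_d\int_0^\infty U(t)\,dt.
$$
\end{theorem}

\noindent\textbf{Remark.} The proof constructs a nearly optimal strategy. At times beyond $D/V^2$, it follows a traveling salesman tour on scales larger than $D/V$. At each stop of the tour it diffuses in equilibrium in a specially shaped potential of width about $D/V$. Example I in Section \ref{examples} shows that either mechanism can determine the search time.
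\medskip

Let $L_r(\mu)$ be the \emph{minimum latency} of $\mu$. This is the infimum, over deterministic polygonal paths of unit speed from the origin, of the $\mu$-average of the first time at which the path is within distance $r$ of $a$.

\begin{corollary}\label{cor}
Let $V>0$ and $r=\max(\ep,D/V)$. With positive constants depending only on $d$,
$$
c\,\frac{L_r(\mu)}V-\frac D{V^2}\le T\le C\,\frac{L_\ep(\mu)}V .
$$
Moreover, $T<\infty$ if and only if $L_1(\mu)<\infty$.
\end{corollary}

We now turn to exact constants. Let $d\ge2$, fix $D$ and a compactly supported $\mu$, and let $\ep\to0$ with $V=V(\ep)$. Denote by $m$ the density of the absolutely continuous part of $\mu$. With $s_d$ the area of the unit sphere in $\R^d$, put
$$
\kappa=\frac{\pi D}{|\log(\ep(1+V))|}\quad(d=2),\qquad
\kappa=\frac D2(d-2)s_d\,\ep^{d-2}\quad(d\ge3).
$$
The regimes are separated by the P\'eclet number $\ep V/D$.

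\begin{theorem}\label{thm2}
Let $d\ge2$, let $\mu$ have compact support, and let $\ep\to0$.

\noindent i. If $\ep V\to0$, then
$$
\kappa\,T\to K(m):=\iint\min\big(m(x),m(y)\big)\Big(1+\frac12\Big|\log\frac{m(x)}{m(y)}\Big|\Big)dx\,dy,
$$
where the integrand is $0$ when $m(x)m(y)=0$.

\noindent ii. If $d=2$ and $\ep V\to\infty$, then
$$
\ep V\,T\to\frac14\iint\min\big(m(x),m(y)\big)\,dx\,dy .
$$
In both cases the limit is achieved by a single moving harmonic trap.
\end{theorem}

The last theorem concerns time-independent drifts. Its first part is the problem of \cite{P}, with a bound on the speed as the only restriction. In its second part the searcher is in a steady state when the search begins.

\begin{theorem}\label{thm3}
Let $d\ge2$, let $\mu$ have compact support, and let $\ep\to0$ and $\ep V\to0$.

\noindent i. Let $\mathcal B_V$ be the class of time-independent drifts with $|b|\le V$. If $V\to\infty$, then
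$$
\kappa\inf_{b\in\mathcal B_V}\int_{\R^d}(E_0^{(b)}\tau_a)\,\mu(da)\to\Big(\int_{\R^d}m^{\frac12}dx\Big)^2.
$$

\noindent ii. Let $\mathcal S_V$ be the class of time-independent drifts having an invariant probability density $\rho$ whose current satisfies $\int|J|^2/\rho\le V^2$. Then
$$
\kappa\inf_{b\in\mathcal S_V}\int_{\R^d}(E_\rho^{(b)}\tau_a)\,\mu(da)\to\Big(\int_{\R^d}m^{\frac12}dx\Big)^2.
$$
\end{theorem}

\noindent\textbf{Remark 1.} The class $\mathcal S_0$ consists of the equilibrium diffusions. If $d\ge3$, then $\kappa$ does not depend on $V$. Thus a steady state with entropy production rate $o(\ep^{-2})$ does no better, to leading order, than the best equilibrium. If $d=2$ and $V=\ep^{-\beta}$ with $0<\beta<1$, the optimal time is multiplied by exactly $1-\beta$. This gives a precise form to the difference between the plane and higher dimensions that was anticipated in \cite{P}.
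\medskip

\noindent\textbf{Remark 2.} The functionals above are known from simpler models. The quantity $K(m)$ is the optimal mean effort in Koopman's theory \cite{Ko,St}, in which an exponential detection law is assumed. The square root law is known for searches by independent sampling \cite{Sn}, and its resemblance to \eqref{oned} was noted in \cite{K}. Ro and Kim \cite{RK} optimized the initial distribution of many free Brownian searchers, and Tzou and Kolokolnikov \cite{TK} analyzed a rotating absorber in a disk. Trade-offs between time and dissipation have been obtained for one-dimensional resetting protocols \cite{PPPL,G} and for the rate of a given transition \cite{FE,KL}. We know of no earlier matching bounds for the optimum over all drifts in dimension $d\ge2$.
\medskip

Two questions remain.

\noindent\textbf{Open Problem 1.} Find the exact constant in Theorem \ref{thm2} when $\ep V$ has a finite positive limit, and when $d\ge3$ and $\ep V\to\infty$.

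\noindent\textbf{Open Problem 2.} Find an analog of Theorem \ref{thm1}, valid for all $\mu$ and $\ep$, for the class $\mathcal B_V$.
\medskip

We end this section by describing the method. Replacing $t$ by $Dt/2$ and $V$ by $2V/D$, \emph{we assume from now on that $D=2$}. The generator is then $\mathcal L=\Delta+b\cdot\nabla$. The constants $c,C$ depend only on $d$, except in Sections \ref{examples}, \ref{pf2} and \ref{pf3}. There they may also depend on $\mu$ and on fixed auxiliary functions, but not on $\ep$ or $V$.

The missing formula for the hitting time is replaced by two inequalities. For a positive continuous probability density $\rho$, let
$$
\lambda_a(\rho)=\inf\Big\{\frac{\int|\nabla F|^2\rho}{\int F^2\rho}:\ 0\ne F\in C_c^\infty(\R^d\setminus B_a)\Big\}.
$$

\begin{proposition}\label{survival}
Let the drift and the initial distribution be arbitrary, subject to $\int_0^t\!\int|J_s|\,dx\,ds<\infty$.

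\noindent i. Let $g:\R^d\to[0,1]$ be Lipschitz and vanish on $B_a$. Put
$$
\Phi=\int_0^t\!\int|\nabla g|^2\rho_s\,dx\,ds,\qquad
\Psi=E\big(1-g^2(X(0))\big)+\int_0^t\!\int(J_s\cdot\nabla g^2)^-dx\,ds .
$$
Then for every $\theta>0$,
\begin{equation}\label{master}
P(\tau_a\le t)\le\frac{1-e^{-\Phi-\theta\Psi}}{1-e^{-\theta}} .
\end{equation}

\noindent ii. $P(\tau_a>t)\le\exp\big(-\int_0^t\lambda_a(\rho_s)\,ds\big)$.
\end{proposition}

The drift enters only through $\rho$ and $J$. Part (i) is in the spirit of the Lyons--Zheng estimate \cite{LZ} for stationary reversible processes. We will use it in the two forms
\begin{equation}\label{forms}
P(\tau_a\le t)\le\frac{\Phi+\theta\Psi}{1-e^{-\theta}},\qquad
P(\tau_a>t)\ge e^{-\Phi-\theta\Psi}-e^{-\theta}.
\end{equation}

The first form shows that the targets likely to have been found by time $t$ satisfy the hypothesis of the next result, which is purely geometric.

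\begin{proposition}\label{tour}
Let $\ell>0$ and $M\ge\ell^2$, and let $\sigma$ be a measure of mass at most $M$. Let $S\subset\{|a|>\ep\}$, and assume that
\begin{equation}\label{cut}
\int\Big(|\nabla f|^2+\frac{|\nabla f|}\ell\Big)d\sigma\ge1
\end{equation}
whenever $a\in S$, $f\in C_c^1(\R^d;[0,1])$, $f(0)=0$ and $f=1$ on $B_a$.

Then there is a closed polygonal path, divided by points $0=z_0,z_1,\dots,z_n=0$ into $n\le CM/\ell^2$ arcs of length at most $\ell$, and there are measures $\omega_i$ on $B(z_i,6\ell)$, $1\le i\le n$, of total mass at most $CM$, with the following property. For each $a\in S$ there is an $i$ such that
\begin{equation}\label{local}
F(z_i)^2\le\int|\nabla F|^2d\omega_i,\quad\text{for all }F\in C^1(\R^d)\text{ vanishing on }B_a .
\end{equation}
If $\ell\le\ep$, the path also meets $B_a$ for every $a\in S$.
\end{proposition}

Two more results turn such a tour into a drift. Let $\xi$ be a standard Gaussian vector, independent of everything else, and let $\gamma_\delta$ be the density of $\delta\xi$.

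\begin{proposition}\label{cloud}
In the setting of Proposition \ref{tour}, let $W_i=\omega_i(\R^d)+\ell^2$. There are random points $Y_i\in B(z_i,6\ell)$ with the following property. If $0<\delta\le\min(\ep,3\ell)$ and $a$ satisfies \eqref{local}, then the density $\rho$ of $Y_i+\delta\xi$ satisfies $\lambda_a(\rho)\ge c/W_i$.
\end{proposition}

\begin{proposition}\label{steer}
Let $Y(\cdot)$ be a process with piecewise linear paths, such that $Y(t)=0$ for $t\le\delta^2/2$ and $|Y'(t)|^2\le V^2+\frac d{2t}$. Then there is a $b\in\mathcal D_V$ for which $\rho_t(x)=E\gamma_\delta(x-Y(t))$ for all $t\ge\delta^2/2$.
\end{proposition}

\begin{proof}
This is a Markovian projection, as in \cite{Gy}. Let $b=0$ up to time $\delta^2/2$, when the density is $\gamma_\delta$. Afterwards define $\rho_t$ as stated, and put $J_t(x)=E[Y'(t)\gamma_\delta(x-Y(t))]$ and
$$
b=\frac{J+\nabla\rho}\rho=E\Big[Y'(t)-\frac{x-Y(t)}{\delta^2}\ \Big|\ Y(t)+\delta\xi=x\Big].
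$$
Since $Y$ and $Y'$ are bounded on bounded time intervals, $b$ is a drift, and it is globally Lipschitz in $x$. We have $\partial_t\rho=-\dv J=\Delta\rho-\dv(b\rho)$, so $\rho_t$ is the density of $X(t)$ by uniqueness for the Fokker--Planck equation. Finally, $|J_t/\rho_t|^2\le V^2+\frac d{2t}$, which gives \eqref{class}.
\end{proof}

When $Y$ is deterministic, this drift is a moving harmonic trap.

Section \ref{examples} contains examples. Theorem \ref{thm1} and Corollary \ref{cor} are proved in Section \ref{pf1}, Theorem \ref{thm2} in Section \ref{pf2} and Theorem \ref{thm3} in Section \ref{pf3}. Proposition \ref{survival} is proved in Section \ref{pfsurv}, and Propositions \ref{tour} and \ref{cloud} in Section \ref{pfgeom}.

\section{Some examples of Theorems \ref{thm1}--\ref{thm3}}\label{examples}

\noindent\textbf{I.} \emph{Targets on a set of dimension $\alpha$.} Let $\alpha>0$. Assume that $\mu$ has compact support and that $\mu(B(x,r))\asymp r^\alpha$ for $x\in\supp\mu$ and $r\le1$. Then, uniformly for small $\ep$ and $V\ge1$,
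\begin{equation}\label{fractal}
T\asymp\begin{cases}V^{-1},&\alpha<1;\\
V^{-1}\max(\ep,V^{-1})^{1-\alpha},&1<\alpha<2;\\
\ep^{2-\alpha}/(1+\ep V),&\alpha>2.\end{cases}
\end{equation}
Thus, for $1<\alpha<2$, an arbitrarily small target is found in a time of order $V^{\alpha-2}$.

For the lower bound, let $r_1$ be a small constant and let $\ep\le r\le r_1$. Suppose that a network of size $t$ reaches a set of measure at least $\frac12$. This set contains at least $cr^{-\alpha}$ points that are at distance at least $7r$ from each other and from the origin. For each such point $a$, either $\Gamma$ meets $B(a,2r)$, and so has length at least $r$ in $B(a,3r)$, or a cutoff function shows that $\nu(B(a,2r))\ge r^2/4$. Hence
$$
cr^{-\alpha}\le\frac{Vt+\sqrt{2t}}r+\frac{8t}{r^2},
$$
and so $t\ge c\min(r^{2-\alpha},r^{1-\alpha}/V)$. Apply Theorem \ref{thm1}, taking $r=r_1$, $r=\max(\ep,r_1/V)$ and $r=\ep$ in the three cases.

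For the upper bound, let $N_j$ be a maximal $2^{-j}$-separated subset of $\supp\mu$. Join $N_0$ to the origin, and join each point of $N_j$ to a nearest point of $N_{j-1}$. These segments form generation $j$. Let $k$ and $n$ be minimal with $2^{-k}\le\max(\ep,V^{-1})$ and $2^{-n}\le\ep$. Let $\Gamma$ consist of the generations up to $k$. Its length is $O(1)$ if $\alpha<1$ and $O(2^{k(\alpha-1)})$ if $\alpha>1$. For $k<j\le n$, spread mass $4^{1-j}/p_j$ uniformly on each segment of generation $j$, where the $p_j$ are proportional to $2^{j(\alpha-2)/2}$ and sum to one. Such a segment has resistance at most $p_j$, so all of $\supp\mu$ is reached. The total mass is at most $C(\sum_{k<j\le n}2^{j(\alpha-2)/2})^2$. Thus $U$ vanishes beyond a constant multiple of the right hand side of \eqref{fractal}.
\medskip

\noindent\textbf{II.} \emph{Power law densities.} Let $\mu$ have density proportional to $|x|^{-\beta d}$ on the centered ball of unit volume, where $0\le\beta<1$. Then
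$$
\Big(\int m^{\frac12}\Big)^2=\frac{4(1-\beta)}{(2-\beta)^2},\qquad K(m)=\frac{(1-\beta)(2+\beta)}{2-\beta}.
$$
So the optimal time in Theorem \ref{thm2}-i is $1-\beta^2/4$ times that in Theorem \ref{thm3}. In general, the inequality $1+z\le e^z$ gives $K(m)\le(\int m^{1/2})^2$, with equality only if $m$ is constant on $\{m>0\}$.

\section{Proofs of Theorem \ref{thm1} and Corollary \ref{cor}}\label{pf1}

Put $\ell(t)=(V+t^{-1/2})^{-1}$. This function is increasing, $\ell(t)^2\le t$, and $t/\ell(t)=Vt+\sqrt t$.
\medskip

\noindent\emph{Proof of the lower bound.} Fix $b\in\mathcal D_V$ and $t>0$. Let $\ell=\ell(t)$ and
\begin{equation}\label{St}
S(t)=\{a:\ |a|>\ep,\ P_0(\tau_a\le t)\ge\tfrac12\}.
\end{equation}
Let $\sigma$ have density $10\int_0^t(\rho_s+\ell|J_s|)\,ds$. By \eqref{length}, its mass is at most $M=Ct$.

Let $a\in S(t)$ and let $f$ be as in \eqref{cut}. The first inequality in \eqref{forms}, with $g=1-f$ and $\theta=2$, gives
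$$
\frac25\le\frac{1-e^{-2}}2\le\int_0^t\!\int\big(|\nabla f|^2\rho_s+4|\nabla f||J_s|\big)dx\,ds .
$$
Thus \eqref{cut} holds. Let $\Gamma$ be the path given by Proposition \ref{tour}, and let $\nu=\sum_i\omega_i$. The length of $\Gamma$ is at most $C(Vt+\sqrt t)$ and the mass of $\nu$ is at most $Ct$. So $(\Gamma,\nu)$ is a network of size $C_1t$, where $C_1$ depends only on $d$. It reaches every $a\in S(t)$, by \eqref{local} with $F=1-f$, and it reaches every $a$ with $|a|\le\ep$. Therefore
$$
U(C_1t)\le\mu\big(a:P_0(\tau_a>t)>\tfrac12\big)\le2\int P_0(\tau_a>t)\,\mu(da).
$$
Now integrate over $t$.\hfill$\square$
\medskip

\noindent\emph{Proof of the upper bound.} We concatenate tours of doubling size, as is done for the minimum latency problem in \cite{B}. Fix $t_0>0$ with $2t_0\le\ep^2$ and $V^2t_0\le1$. Put $\delta=\sqrt{2t_0}$ and $t_k=2^kt_0$. For each $k\ge0$, choose a network of size $t_k$ that fails to reach a set of measure at most $U(t_k)+4^{-k}$.

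Fix $k$. Let $\Gamma$ be the union of the first $k+1$ of the chosen sets and $\nu$ the sum of the corresponding measures. Then $(\Gamma,\nu)$ has size $16t_k$. Let $S_k$ be the set of points $a$ with $|a|>\ep$ that it reaches. The sets $S_k$ increase with $k$. Put $\ell=\ell(16t_k)$. Since $\ell\ge\sqrt{t_0}/2$, we have $\delta\le\min(\ep,3\ell)$.

Let $\sigma=9\nu+2\ell\,\mathcal H^1|_\Gamma$, where $\mathcal H^1$ is length measure. Its mass is at most $Ct_k$. We check \eqref{cut} for $a\in S_k$. If $f\ge\frac12$ somewhere on $\Gamma$, then $\int_\Gamma|\nabla f|\,d\mathcal H^1\ge\frac12$. Otherwise, take a smooth $\chi:[0,1]\to[0,1]$ with $\chi=0$ on $[0,\frac12]$, $\chi(1)=1$ and $|\chi'|\le3$. Then $\chi(f)$ equals $0$ on $\Gamma$ and $1$ on $B_a$, so $9\int|\nabla f|^2d\nu\ge1$. Hence Propositions \ref{tour} and \ref{cloud} apply with $M=Ct_k$.

Consider the following random motion. For $i=1,\dots,n$, move from $z_{i-1}$ to $z_i$, move from there to $Y_i$, rest for time $W_i$, and return to $z_i$. Each move is linear and takes time $\ell^2$. The speed is at most $6/\ell\le6(V+t_k^{-1/2})$. The duration is at most $4n\ell^2+CM\le C_2t_k$, where $C_2\ge1$ depends only on $d$. Add a rest at the origin to make the duration exactly $C_2t_k$.

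Slow this motion down by a factor $N$, put $A=NC_2$, and let $Y$ perform it during $[At_k,At_{k+1}]$. Do this for every $k$, with $Y=0$ before time $At_0$. If $N$ is large enough, depending only on $d$, then on the $k$th interval
$$
|Y'(t)|^2\le\frac{72}{N^2}\Big(V^2+\frac1{t_k}\Big)\le V^2+\frac d{4NC_2t_k}\le V^2+\frac d{2t}.
$$
Let $b\in\mathcal D_V$ be the drift from Proposition \ref{steer}. For $a\in S_k$, Proposition \ref{cloud} shows that the rest at the appropriate $Y_i$ gives
$$
\int_{At_k}^{At_{k+1}}\lambda_a(\rho_t)\,dt\ge NW_i\cdot\frac c{W_i}\ge\log4,
$$
again for $N$ large. Let $k(a)$ be the least $k$ with $a\in S_k$, and let $t_{k(a)}=\infty$ if there is none. By Proposition \ref{survival}-ii, $P_0(\tau_a>At_k)\le4^{k(a)-k}$ for $k\ge k(a)$. Summing over the intervals gives $E_0\tau_a\le3At_{k(a)}$. Finally,
$$
\int_{|a|>\ep}t_{k(a)}\,\mu(da)\le t_0+\sum_{k\ge0}t_k\big(U(t_k)+4^{-k}\big)\le3t_0+2\int_0^\infty U(t)\,dt .
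$$
Let $t_0\to0$.\hfill$\square$
\medskip

\noindent\emph{Proof of Corollary \ref{cor}.} The initial piece of length $Vt$ of a polygonal path, with $\nu=0$, is a network of size $t$. Hence $\int_0^\infty U\le L_\ep(\mu)/V$, which gives the upper bound.

For the lower bound we may assume that $\ep=r$, since enlarging the target decreases $T$. Then $\ell(t)\le\ep$ for all $t$. Let $t_k=2^kV^{-2}$. By the proof of the lower bound above and the last statement of Proposition \ref{tour}, there is a closed path from the origin, of length at most $CVt_k$, that meets $B_a$ for all $a\in S(t_k)$. Concatenate these paths. The least $k$ with $a\in S(t_k)$ satisfies $t_k\le V^{-2}+4E_0\tau_a$, by Markov's inequality. Thus $L_r(\mu)\le CV(T+V^{-2})$.

It remains to see that the finiteness of $L_r(\mu)$ does not depend on $r$. Given a path and $r'<r$, insert after each stretch of length $r$ a fixed closed detour that passes within $r'$ of every point at distance at most $2r$. This shows that $L_{r'}(\mu)\le C(d,r,r')(1+L_r(\mu))$.\hfill$\square$

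\section{Proof of Theorem \ref{thm2}}\label{pf2}

For $R>\ep$, let $g_R$ be the continuous function that equals $0$ on $B(0,\ep)$, equals $1$ off $B(0,R)$ and is harmonic in between. Put $\cp(\ep,R)=\int|\nabla g_R|^2$. This is $2\pi/\log(R/\ep)$ if $d=2$, and $(d-2)s_d/(\ep^{2-d}-R^{2-d})$ if $d\ge3$. It is also the flux of $\nabla g_R$ through each intermediate sphere, so
\begin{equation}\label{grad}
\int|\nabla g_R|\le R\,\cp(\ep,R).
\end{equation}
When $p:=\ep(1+V)\to0$, we take $R=\ep/(p|\log p|)$. Then
\begin{equation}\label{R}
R/\ep\to\infty,\qquad R(1+V)\to0,\qquad \cp(\ep,R)\sim\kappa\to0 .
\end{equation}

Write $\bar f_r(y)$ for the average of $f$ over $B(y,r)$. If $f\in H^1_{\rm loc}$ vanishes on $B_a$ and $r>\ep$, then
\begin{equation}\label{avg}
\bar f_r(a)^2\le\frac1{\cp(\ep,r)}\int_{B(a,r)}|\nabla f|^2 .
\end{equation}
Indeed, spherical averaging does not increase the energy. So Dirichlet's principle gives this bound for the mean of $f$ over each sphere about $a$ of radius at most $r$.

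We need the following form of the classical eigenvalue asymptotics for a small hole.

\begin{lemma}\label{hole}
Let $\rho$ be a positive continuous probability density that satisfies a Poincar\'e inequality. Then $\lambda_a(\rho)\ge(1-o(1))\rho(a)\cp(\ep,1)$ as $\ep\to0$, uniformly for $a$ in compact sets.
\end{lemma}

\begin{proof}
Fix $r>0$, and let $\|\cdot\|$ be the norm of $L^2(\rho)$. The Poincar\'e inequality gives $\|F-\bar F_r(a)\|\le C_r\|\nabla F\|$. If $F$ vanishes on $B_a$, then \eqref{avg} yields
$$
\|F\|\le\Big(\big(\cp(\ep,r)\min_{B(a,r)}\rho\big)^{-\frac12}+C_r\Big)\|\nabla F\| .
$$
Since $\cp(\ep,r)\sim\cp(\ep,1)\to0$, it suffices to let $\ep\to0$ and then $r\to0$.
\end{proof}

We also recall Koopman's allocation problem \cite{Ko}:
$$
q(s)=\inf\Big\{\int me^{-\phi}:\ \phi\ge0,\ \int\phi\le s\Big\}.
$$
Pointwise minimization of $me^{-\phi}+v\phi$ shows that the minimizer is $\phi^s=\log^+(m/v)$, where $v>0$ is fixed by $\int\phi^s=s$. (If $m=0$, take $\phi^s=0$.) Thus $\phi^s$ increases with $s$, and $q(s)=\int\min(m,v)$ is continuous and tends to $0$ as $s\to\infty$. Since $ds=-|\{m>v\}|\,dv/v$,
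\begin{equation}\label{K}
\int_0^\infty q(s)\,ds=\iint dx\,dy\int_0^{m(x)}\min(m(y),v)\,\frac{dv}v=K(m).
\end{equation}
The last equality follows by evaluating the inner integral and symmetrizing in $x$ and $y$.
\medskip

\noindent\emph{Proof of part (i): lower bound.} Choose any $b\in\mathcal D_V$ for each $\ep$. Fix $s,\theta>0$ and let $t=s/\kappa$. For $|a|>R$, apply Proposition \ref{survival} with $g=g_R(\cdot-a)$, and denote the resulting quantities by $\Phi_a$ and $\Psi_a$. By Fubini's theorem, \eqref{length}, \eqref{grad} and \eqref{R},
$$
\int_{|a|>R}(\Phi_a+\theta\Psi_a)\,da\le\cp(\ep,R)\Big(t+2\theta R\big(Vt+\sqrt{2dt}\big)\Big)\to s .
$$
Also $\int_{|a|\le R}m\to0$. The second inequality in \eqref{forms} therefore gives
$$
\liminf_{\ep\to0}\int P_0(\tau_a>s/\kappa)\,\mu(da)\ge q(s)-e^{-\theta}.
$$
Let $\theta\to\infty$, integrate over $s$, and use Fatou's lemma and \eqref{K}.\hfill$\square$
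\medskip

\noindent\emph{Proof of part (i): upper bound.} Let $Q$ be an open cube containing $\supp\mu$ and the origin. Fix nonzero nonnegative functions $\chi,\phi_1,\dots,\phi_n\in C_c(Q)$, with $\chi=1$ on $\supp\mu$. Put $\phi_{n+j}=2^j\chi$ for $j\ge1$, and $e_j=\int\phi_j$. We first show that
\begin{equation}\label{plan}
\limsup_{\ep\to0}\kappa T\le\sum_{j\ge1}e_j\int\exp\Big(-\sum_{i<j}\phi_i\Big)d\mu .
\end{equation}
Choose $h,\delta\to0$ such that
\begin{equation}\label{scales}
\frac h\delta\to0,\qquad\frac\delta\ep\to\infty,\qquad\cp(\ep,\delta)\sim\kappa,\qquad\frac{\kappa h^{1-d}}{V+\sqrt\kappa}\to0 .
\end{equation}
For $d\ge3$, take $h=\kappa^{1/(4d)}$ and $\delta=\sqrt h$. For $d=2$, take $h=\kappa^{1/4}/(1+V)$ and $\delta=\kappa^{1/8}/(1+V)$.

After time $\delta^2/2$, let $Y$ move deterministically in rounds. In round $j$ it follows a closed route of length at most $Ch^{1-d}$ through $h\mathbb Z^d\cap Q$, and it rests at each lattice point $y$ for time $h^d\phi_j(y)/\kappa$. It is given a total time $\beta e_j/\kappa$ for traveling, where $\beta=\beta(\ep)\to0$. Round $j$ then lasts $(1+o(1))e_j/\kappa$, uniformly in $j$, and it ends before time $Ce_j/\kappa$. So Proposition \ref{steer} permits the speed $c(V+\sqrt{\kappa/e_j})$ throughout the round. As the $e_j$ are bounded below, the distance that can be covered is at least $c\beta(V+\sqrt\kappa)/\kappa$. By \eqref{scales}, this is enough if $\beta\to0$ slowly.

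Apply Lemma \ref{hole} to $\gamma_1$, with target radius $\ep/\delta$, and rescale. For each fixed $N$ this gives
$$
\lambda_a\big(\gamma_\delta(\cdot-y)\big)\ge(1-o(1))\,\kappa\,\gamma_\delta(a-y),\quad\text{uniformly for }|a-y|\le N\delta .
$$
Hence the integral of $\lambda_a(\rho_t)$ over round $j$ is at least
$$
(1-o(1))\sum_{y\in h\mathbb Z^d,\ |y-a|\le N\delta}h^d\phi_j(y)\gamma_\delta(a-y).
$$
This is a Riemann sum, and $N$ is arbitrary. So, uniformly for $a\in\supp\mu$, the integral is at least $\phi_j(a)-o(1)$ for $j\le n$, and at least $(1-o(1))2^{j-n}$ uniformly for $j>n$. Proposition \ref{survival}-ii and dominated convergence give \eqref{plan}.

Now let $Z\subset\supp\mu$ be a Lebesgue null set carrying the singular part of $\mu$, and fix $\eta>0$. For $j\le n$, let $\phi_j$ converge to $\phi^{j\eta}-\phi^{(j-1)\eta}+n1_Z$, both in $L^1(dx)$ and in $\mu$-measure. In the limit, the right hand side of \eqref{plan} is at most
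$$
\eta+\eta\sum_{j\ge1}\big(q(j\eta)+e^{-jn}\big)+C\big(q(n\eta)+e^{-n^2}\big),
$$
where $C$ depends only on $\chi$. Let $n\to\infty$ and then $\eta\to0$, and use \eqref{K}.\hfill$\square$
\medskip

\noindent\emph{Proof of part (ii).} Fix $s,\theta>0$ and $\eta\in(0,\frac12)$. Let $t=s/(2\ep V)$, so that $t\to0$. Use $g=g_{(1+\eta)\ep}(\cdot-a)$, whose energy $C_\eta$ does not depend on $\ep$. Along any line, $g^2$ first decreases by at most one and then increases. Hence $\int(e\cdot\nabla g^2)^-dx\le2(1+\eta)\ep$ for every unit vector $e$. The first inequality in \eqref{forms} gives
$$
\int_{|a|>2\ep}P_0(\tau_a\le t)\,da\le\frac{C_\eta t+2\theta(1+\eta)\ep(Vt+2\sqrt t)}{1-e^{-\theta}}\to\frac{\theta(1+\eta)s}{1-e^{-\theta}} .
$$
Letting $\theta,\eta\to0$, we see that the upper limit of the left hand side is at most $s$. Let $m^*$ be the decreasing rearrangement of $m$ on $(0,\infty)$. It follows that $\liminf\int P_0(\tau_a>t)\,\mu(da)\ge\int_s^\infty m^*$. By Fatou's lemma,
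$$
\liminf_{\ep\to0}2\ep VT\ge\int_0^\infty sm^*(s)\,ds=\frac12\iint\min(m(x),m(y))\,dx\,dy .
$$

For the upper bound, list the dyadic squares $Q_1,Q_2,\dots$ of side $h$ that have positive measure, in decreasing order of measure. Let $Y$ sweep them in this order at speed $V$, along parallel lanes that pass within $(1-2\eta)\ep$ of every point, and repeat periodically. For fixed $h$, the first sweep of $Q_j$ is finished by time $(1+o(1))jh^2/(2(1-2\eta)\ep V)$.

If $|y-a|\le(1-\eta)\ep$ and $\delta$ is small, then $B_a$ has mass at least $\frac12$ under $\gamma_\delta(\cdot-y)$. A function vanishing on $B_a$ then has second moment at most twice its variance. So the Gaussian Poincar\'e inequality gives $\lambda_a(\gamma_\delta(\cdot-y))\ge1/(2\delta^2)$. Apply Propositions \ref{steer} and \ref{survival}-ii, and let $\delta\to0$, $\ep\to0$ and $\eta\to0$, in this order. We obtain
$$
\limsup_{\ep\to0}2\ep VT\le h^2\sum_jj\mu(Q_j)=\frac{h^2}2+\frac12\iint\min(m_h(x),m_h(y))\,dx\,dy,
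$$
where $m_h=\mu(Q_j)/h^2$ on $Q_j$ and $m_h=0$ elsewhere. As $h\to0$, we have $m_h\to m$ a.e. The square of the integrand is at most $m_h(x)m_h(y)$, whose integral is one. So the integrands are uniformly integrable on a fixed bounded set, and we may pass to the limit.\hfill$\square$

\section{Proof of Theorem \ref{thm3}}\label{pf3}

Let $R$ be as in \eqref{R}, and write $g=g_R(\cdot-a)$.
\medskip

\noindent\emph{Proof of the lower bound in part (i).} Let $b\in\mathcal B_V$, $w_a(x)=E_x\tau_a$ and $A=\{a:|a|>R,\ w_a(0)<\infty\}$. We will show that, uniformly in $b$,
\begin{equation}\label{kraft}
\int_A\frac{da}{w_a(0)}\le(1+o(1))\,\kappa .
\end{equation}
This suffices. Indeed, if $\int m(a)w_a(0)\,da<\infty$, then by the Cauchy--Schwarz inequality,
$$
\Big(\int_{|a|>R}m^{\frac12}\Big)^2\le\int m(a)w_a(0)\,da\int_A\frac{da}{w_a(0)}.
$$

For $a\in A$, Harnack's inequality shows that $w_a$ is finite, and it solves $\mathcal Lw_a=-1$ off $B_a$. Put $M_a=R^2+\max_{|x-a|=R}w_a(x)$. After time $\tau_a$, divide the path into round trips from $B_a$ to $\partial B(a,R)$ and back. Once $VR\le1$, we have $\mathcal L|x-a|^2\ge1$ in $B(a,R)$. So the conditional mean duration of each trip is at most $M_a$. If $N_a(t)$ is the number of trips completed by time $t$, Wald's argument gives
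$$
t\le w_a(0)+M_a\big(E_0N_a(t)+1\big).
$$
On each outward leg $g^2$ goes from $0$ to $1$, and on each inward leg $(1-g)^2$ goes from $0$ to $1$. Each function is nonnegative and is $C^{1,1}$ on the region visited during its leg. There its image under $\mathcal L$ is at most $2|\nabla g|^2+2V|\nabla g|$. It\^o's formula therefore gives
$$
E_0N_a(t)\le E_0\int_0^t\big(|\nabla g|^2+V|\nabla g|\big)(X(s))\,ds .
$$
Integrate over $a$, divide by $t$ and let $t\to\infty$. By Fatou's lemma and \eqref{grad},
$$
\int_A\frac{da}{M_a}\le(1+VR)\cp(\ep,R)\sim\kappa .
$$

Since $w_a(0)\ge\min_{|x-a|=R}w_a(x)$, it remains to show that this minimum is $(1-o(1))M_a$, uniformly in $a$ and $b$. Take any sequence of choices with $\ep\to0$, and let $v(y)=w_a(a+Ry)/M_a$ and $\beta=R^2/M_a\in(0,1)$. On $\{|y|>\ep/R\}$ we have $v\ge0$ and $\Delta v+Rb\cdot\nabla v=-\beta$. Also $|Rb|\le VR\to0$ and $\max_{|y|=1}v=1-\beta$.

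By Harnack's inequality and interior estimates, a subsequence converges locally uniformly on $\R^d\setminus\{0\}$ to a nonnegative solution of $\Delta v=-\beta_0$, where $\beta_0=\lim\beta$. If $\beta_0>0$, its spherical means would be negative for large radii. So $\beta_0=0$. A nonnegative harmonic function on $\R^d\setminus\{0\}$ is radial, by the theorems of B\^ocher and Liouville \cite[Chapter 3]{ABR}. Hence the limit equals $1$ on the unit sphere. This proves \eqref{kraft}.\hfill$\square$
\medskip

\noindent\emph{Proof of the lower bound in part (ii).} Apply Proposition \ref{survival} to the stationary process at time $s/\kappa$. Since $\int|J|\le V$, \eqref{grad} and \eqref{R} give $\Phi_a+\theta\Psi_a\le s\phi(a)+\theta\psi(a)$, where $\phi\ge0$ does not depend on $s$, $\int\phi\le1+o(1)$, and $\psi(a)=\int_{B(a,R)}\rho$. As $\psi\le1$ and $\int\psi\le CR^d$, we have $\int m\psi\to0$. By \eqref{forms},
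$$
P_\rho(\tau_a>s/\kappa)\ge e^{-s\phi(a)}-\theta\psi(a)-e^{-\theta}.
$$
Multiply by $m(a)e^{-\eta s}$, with $\eta>0$, and integrate over $s$ and $a$. By the Cauchy--Schwarz inequality,
$$
\kappa\int(E_\rho\tau_a)\,\mu(da)\ge\int\frac m{\phi+\eta}-\frac{e^{-\theta}+o(1)}\eta\ge\frac{(\int m^{1/2})^2}{1+\eta|\supp\mu|+o(1)}-\frac{e^{-\theta}+o(1)}\eta .
$$
Let $\ep\to0$, $\theta\to\infty$ and $\eta\to0$, in this order.\hfill$\square$
\medskip

\noindent\emph{Proof of the upper bounds.} Consider probability densities $\rho$ proportional to $\phi+\frac1n\exp(-\sqrt{1+|x|^2})$, with $0\le\phi\in C_c^\infty$. They satisfy a Poincar\'e inequality, and $\nabla\log\rho$ is bounded. Let $\phi$ approximate $\min(m^{1/2},n)+n1_Z$ in $L^1(dx+\mu)$, with $Z$ as in Section \ref{pf2}, and let $n\to\infty$. This shows that $\inf_\rho\int\rho^{-1}d\mu\le(\int m^{1/2})^2$. So it suffices to fix such a $\rho$ and find admissible drifts with invariant density $\rho$ for which
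\begin{equation}\label{goal}
\max(E_\rho\tau_a,E_0\tau_a)\le\frac{1+o(1)}{\kappa\rho(a)},\quad\text{uniformly for }a\in\supp\mu .
\end{equation}

By passing to subsequences, we may assume that $V$ is bounded or that $V\to\infty$. We take $b=\nabla\log\rho+J/\rho$. If $d\ge3$ or $V$ is bounded, let $J=0$. If $d=2$ and $V\to\infty$, let $J=c_0VJ_0$. Here $J_0$ is a smooth, compactly supported, divergence-free field that equals $(1,0)$ within distance $5$ of $\supp\mu\cup\{0\}$, and $c_0>0$ is so small that $|J|/\rho\le V/2$. Then $b\in\mathcal S_V$, and $b\in\mathcal B_V$ for large $V$.

Let $w(x)$ be the expected time to hit $B_a$ or leave a large ball, extended by zero. Our estimates will not depend on the large ball, so they pass to $E_x\tau_a$ by monotone convergence. Where $w>0$, we have $\dv(\rho\nabla w)+J\cdot\nabla w=-\rho$. Integration by parts gives
$$
H:=\int w\rho=\int|\nabla w|^2\rho .
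$$
Since the outer normal derivative of $w$ is nonpositive, it also gives
\begin{equation}\label{sub}
\int\rho\nabla w\cdot\nabla\zeta-\int\zeta J\cdot\nabla w\le\int\rho\zeta
\end{equation}
for every compactly supported Lipschitz $\zeta\ge0$. That is, $\mathcal Lw\ge-1$ weakly in $\R^d$. Apply the local maximum principle \cite[Theorem 8.17]{GT} to $w-\bar w_r(0)$, and then the Poincar\'e inequality. For $r\le1$ with $r\sup|b|\le C$, we get
\begin{equation}\label{origin}
w(0)\le\bar w_r(0)+C\big(r^2+r^{1-\frac d2}\sqrt H\big).
\end{equation}

Suppose first that $J=0$, so that $\kappa\sim\cp(\ep,1)$. We have $H^2\le\int w^2\rho\le H/\lambda_a(\rho)$, so Lemma \ref{hole} bounds $H$ as required in \eqref{goal}. The Poincar\'e inequality gives $|\bar w_1(0)-H|\le C\sqrt H$. Then \eqref{origin} with $r=1$ bounds $w(0)$.

Now let $d=2$ and $\ell=1/V\to0$. We claim that
\begin{equation}\label{wake}
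|\bar w_\ell(y)-H|\le C(1+\sqrt H),\quad\text{for }y\in\supp\mu\cup\{0\}.
\end{equation}
Given this, \eqref{avg} and $\cp(\ep,\ell)\sim\kappa$ yield
$$
H\le(1+o(1))\Big(\frac H{\kappa\rho(a)}\Big)^{\frac12}+C(1+\sqrt H),
$$
which is the required bound on $H$. Then \eqref{origin} with $r=\ell$ and \eqref{wake} with $y=0$ complete the proof of \eqref{goal}.

To prove \eqref{wake}, we use a test function supported in a parabolic wake. Fix a sign $\iota=\pm1$ and a smooth probability density $k$ supported in $(-1,1)$. Let $\chi$ vanish off $[\ell,2]$, equal $1$ on $[2\ell,1]$, and be continuous and linear on the two remaining intervals. With $r(z)=\sqrt{\ell z}$, use the coordinates $x=y+(\iota z,r(z)u)$, and define
$$
\zeta(x)=\frac{\ell\chi(z)k(u)}{r(z)},\qquad I(z)=\int w(x)k(u)\,du .
$$
We have $dx=r\,dz\,du$, and $r'\le\frac12$ for $z\ge\ell$. Hence $\int\zeta\le2\ell$ and
$$
\int|\nabla\zeta|^2\le C\ell^2\int_\ell^2\Big(\frac{\chi'^2}r+\frac1{r^3}\Big)dz\le C,\qquad\int_\ell^2\frac{r'^2}r\,dz\le\frac12 .
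$$
By the first bound and \eqref{sub}, $-\iint\chi k\,\partial_1w\,du\,dz\le C(1+\sqrt H)$. By the second bound and the Cauchy--Schwarz inequality, $|\iint\chi r'uk\,\partial_2w\,du\,dz|\le C\sqrt H$. Since $I'=\int(\iota\,\partial_1w+r'u\,\partial_2w)k\,du$, we obtain
$$
\iota\int\chi'I\,dz=-\iota\int\chi I'\,dz\le C(1+\sqrt H).
$$
Now $\int\chi'I$ is the average of $I$ over $[\ell,2\ell]$ minus its average over $[1,2]$. The first average is $\bar w_\ell(y)+O(\sqrt H)$, by the Poincar\'e inequality in $B(y,4\ell)$. The second is $H+O(\sqrt H)$, by the trace inequality on the uniformly Lipschitz graphs $u=\text{const}$ and the Poincar\'e inequality for $\rho$. Thus $\iota(\bar w_\ell(y)-H)\le C(1+\sqrt H)$ for both signs, which is \eqref{wake}.\hfill$\square$

\section{Proof of Proposition \ref{survival}}\label{pfsurv}

Let $p_s$ be the density of the measure $P(X(s)\in\cdot\,,\tau_a>s)$. Off $B_a$, both $\rho$ and $p$ solve the Fokker--Planck equation, whose coefficients $b$ and $\dv b$ are locally bounded. By standard parabolic theory, for $s>0$ the density $\rho$ is positive, $p$ vanishes on $\partial B_a$, and both are locally in $W^{2,1}_q$ up to $\partial B_a$ for every $q<\infty$.

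Put $u=p/\rho\in[0,1]$. This is the conditional probability that the target has not yet been found, given the present position. Since $bp-\nabla p=uJ-\rho\nabla u$ and $\partial_s\rho=-\dv J$, we have
$$
\rho\,\partial_su+J\cdot\nabla u=\dv(\rho\nabla u)\quad\text{off }B_a .
$$
Let $G$ be smooth on $[0,1]$. Then $\partial_s(\rho G(u))+\dv(G(u)J)=G'(u)\dv(\rho\nabla u)$. Let $\zeta$ be Lipschitz and compactly supported, with $\zeta G(0)=\zeta G'(0)=0$ on $B_a$. Multiplying by $\zeta$ and integrating by parts produces no boundary terms, and we get
\begin{equation}\label{balance}
\frac d{ds}\int\rho\zeta G(u)=\int G(u)J\cdot\nabla\zeta-\int\rho\,\nabla\big(\zeta G'(u)\big)\cdot\nabla u .
\end{equation}
Below, $\zeta_n:\R^d\to[0,1]$ is a smooth compactly supported cutoff that equals $1$ on $B(0,n)$ and satisfies $|\nabla\zeta_n|\le1/n$.
\medskip

\noindent\emph{Proof of part (i).} If $g$ is replaced by $g\zeta_n$, the corresponding $\Phi$ and $\Psi$ converge to those of $g$. So we may assume that $g$ has compact support. As in Moser's logarithmic estimate, take $\zeta=g^2$ and
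$$
G(u)=\log\big(1+(e^\theta-1)u\big).
$$
Then $0\le G\le\theta$ and $G''=-(G')^2$. By \eqref{balance},
\begin{align*}
\frac d{ds}\int\rho g^2G(u)&=\int G(u)J\cdot\nabla g^2+\int\rho\big(g^2|\nabla G(u)|^2-2g\nabla g\cdot\nabla G(u)\big)\\
&\ge-\theta\int(J\cdot\nabla g^2)^--\int\rho|\nabla g|^2 .
\end{align*}
By concavity, $G(u)\ge\theta u$. Hence, as $s\to0$,
$$
\int\rho_sg^2G(u_s)\ge\theta E\big(g^2(X(s));\tau_a>s\big)\to\theta Eg^2(X(0)).
$$
At time $t$, Jensen's inequality gives $\int\rho_tg^2G(u_t)\le G(P(\tau_a>t))$. Therefore $G(P(\tau_a>t))\ge\theta-\Phi-\theta\Psi$. This rearranges to \eqref{master}.\hfill$\square$
\medskip

\noindent\emph{Proof of part (ii).} Take $G(u)=u^2$ and $\zeta=\zeta_n^2$ in \eqref{balance}. Then
\begin{align*}
\frac d{ds}\int\rho(\zeta_nu)^2&=\int u^2J\cdot\nabla\zeta_n^2-2\int\rho|\nabla(\zeta_nu)|^2+2\int\rho u^2|\nabla\zeta_n|^2\\
&\le-2\lambda_a(\rho_s)\int\rho(\zeta_nu)^2+\frac2n\int|J_s|+\frac2{n^2}.
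\end{align*}
Apply Gronwall's inequality and let $n\to\infty$. We obtain
$$
P(\tau_a>t)^2\le\int\rho_tu_t^2\le\exp\Big(-2\int_0^t\lambda_a(\rho_s)\,ds\Big).
$$
\hfill$\square$

\section{Proofs of Propositions \ref{tour} and \ref{cloud}}\label{pfgeom}

\noindent\emph{Proof of Proposition \ref{tour}.} We first build a short tree that passes near all of $S$. We use the moat packing argument from the theory of Steiner trees; see \cite{GW}. If $f$ is as in \eqref{cut} and $|\nabla f|\le2/r$ with $r\ge\ell$, then
\begin{equation}\label{moat}
\sigma(\nabla f\ne0)\ge r\ell/6 .
\end{equation}

Put $r_k=2^k\max(\ep,\ell)$. Let $Z\subset S\cup\{0\}$ be a finite set that contains $0$ and whose points are at mutual distance at least $4r_0$. For $k\ge0$, join two points of $Z$ if their distance is less than $4r_k$. Let $n_k$ be the number of components of the resulting graph, so that $n_0=|Z|$.

For each component $Z'$ that does not contain $0$, there is a test function that equals $1$ where $\text{dist}(\cdot,Z')\le r_k$, vanishes where $\text{dist}(\cdot,Z')\ge2r_k$, and has gradient at most $2/r_k$. By \eqref{moat}, the set $\{r_k<\text{dist}(\cdot,Z')<2r_k\}$ has $\sigma$-measure at least $r_k\ell/6$. For fixed $k$ these sets are disjoint, and they lie in the shell $\{r_k<\text{dist}(\cdot,Z)<2r_k\}$. The shells are disjoint for different $k$. Hence
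\begin{equation}\label{packing}
\sum_{k\ge0}(n_k-1)r_k\le\frac{6M}\ell .
\end{equation}
In particular, $|Z|-1\le6M/(\ell r_0)$. So we may take $Z$ maximal, and then each $a\in S$ is at distance less than $4r_0$ from some point of $Z$. Passing from level $k$ to level $k+1$ requires at most $n_k-1$ segments, each shorter than $8r_k$. By \eqref{packing}, $Z$ is spanned by a tree of length at most $48M/\ell$.

Recall that a connected finite union of segments is traversed by a closed path of at most twice its length. We distinguish two cases.
\medskip

\noindent\emph{Case 1: $\ell>\ep$.} Here $r_0=\ell$ and $|Z|\le7M/\ell^2$. Traverse the tree, and divide the path into at most $CM/\ell^2$ arcs of length at most $\ell$, with all points of $Z$ among the division points. For $z\in Z$, let $\sigma_z$ be the restriction of $\sigma$ to $B(z,6\ell)$. Let $\sigma_z'$ be the image of $\sigma_z(dx)1_{[0,1]}(v)\,dv$ under the map $(x,v)\mapsto z+v(x-z)$. Attach the measure $C_3(\sigma_z+\sigma_z')$ to one visit to $z$, and attach the zero measure to all other division points. The balls $B(z,6\ell)$ have bounded overlap, so the total mass is at most $CM$.

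Let $a\in S$. Choose $z\in Z$ with $|a-z|<4\ell$, taking $z=0$ if $|a|<4\ell$. Let $F$ vanish on $B_a$. To prove \eqref{local}, we may assume that $F(z)=1$. Let $\zeta$ be a cutoff that equals $1$ on $B(a,\ell)$, vanishes off $B(a,2\ell)$ and satisfies $|\nabla\zeta|\le2/\ell$. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[\frac12,\infty)$. The function $f=\zeta\chi(F)$ equals $1$ on $B_a$. It vanishes at the origin, since either $z=0$ or $\zeta(0)=0$. So \eqref{cut} gives
$$
1\le C\int\big(|\nabla F|^2+\ell^{-2}1_{\{F<\frac12\}}\big)d\sigma_z .
$$
For $x\in B(z,6\ell)$,
$$
1_{\{F(x)<\frac12\}}\le4(F(x)-F(z))^2\le144\ell^2\int_0^1|\nabla F(z+v(x-z))|^2dv .
$$
Thus \eqref{local} holds if $C_3$ is large enough.
\medskip

\noindent\emph{Case 2: $\ell\le\ep$.} Here $r_0=\ep$. Every $a\in S$ satisfies $|a|-\ep\le6M/\ell$. This is clear if $|a|-\ep<\ell$, because $M\ge\ell^2$. Otherwise it follows from \eqref{moat} with $r=|a|-\ep$.

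Fix finitely many directions such that every direction makes an angle of at most $\arcsin\frac15$ with one of them. If $\ep<|a-z|<4\ep$, then a ray from $z$ in one of these directions passes within $\frac45\ep$ of $a$. Until this ray enters $B_a$, its distance to $a$ decreases at rate at least $\frac35$. So it enters $B_a$ within length $\frac53(|a-z|-\ep)$.

Attach segments in all these directions to each $z\in Z$. Give them length $5\ep$ if $z\ne0$, and length $10M/\ell$ if $z=0$. The enlarged set meets $B_a$ for every $a\in S$, and by \eqref{packing} its length is at most $CM/\ell$. Traverse it, and divide the path into at most $CM/\ell^2$ arcs of length at most $\ell$. Let $\omega_i$ be $\ell$ times arc length on the arc ending at $z_i$. If this arc meets $B_a$, then \eqref{local} follows from the Cauchy--Schwarz inequality.\hfill$\square$
\medskip

\noindent\emph{Proof of Proposition \ref{cloud}.} We drop the index $i$. Add to $\omega$ an atom of mass $\ell^2$ at $z$, divide by $W$, and let $\hat Y$ have the resulting distribution. Independently, let $v$ be $0$, $1$ or uniform on $[0,1]$, each with probability $\frac13$. Put $Y=z+v(\hat Y-z)$.

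For $F\in C_c^\infty(\R^d\setminus B_a)$ and $y\in\R^d$, define
$$
H(y)=F(z+\delta y),\qquad e(y)=E|\nabla F(Y+\delta y)|^2,\qquad\mathcal E=Ee(\xi)=\int|\nabla F|^2\rho .
$$
The three possibilities for $v$ give, in turn,
\begin{gather}
|\nabla H(y)|^2\le3\delta^2e(y),\label{one}\\
\int|\nabla F(x+\delta y)|^2\omega(dx)\le3We(y),\label{two}\\
E\big(F(Y+\delta y)-H(y)\big)^2\le108\,\ell^2e(y).\label{three}
\end{gather}
Let $\bar H=EH(\xi)$. By \eqref{one} and the Gaussian Poincar\'e inequality, $E(H(\xi)-\bar H)^2\le3\delta^2\mathcal E$. Together with \eqref{three} and $\delta^2\le9\ell^2\le9W$, this gives
$$
\int F^2\rho\le C\big(\bar H^2+W\mathcal E\big).
$$
It remains to prove that $\bar H^2\le CW\mathcal E$.

Fix sectors $A_1,\dots,A_N$ of $B(0,\frac12)$, of positive volume and depending only on $d$, such that every direction makes an angle of at most $\pi/3$ with all the nonzero vectors in one of them. By Markov's inequality, there are points $y_j\in A_j$ with
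\begin{equation}\label{good}
e(y_j)\le C\mathcal E,\qquad(H(y_j)-\bar H)^2\le C\delta^2\mathcal E .
\end{equation}
For each $x\in B_a$ there is a $j$ with $x+\delta y_j\in B_a$. This is clear if $|x-a|\le\ep/2$, since $\delta|y_j|\le\ep/2$. Otherwise, choose $y_j$ within angle $\pi/3$ of $a-x$. Then
$$
|x+\delta y_j-a|^2\le|x-a|^2-\delta|y_j||x-a|+\delta^2|y_j|^2\le|x-a|^2 .
$$
Consequently, if no $H(y_j)$ is zero, the function
$$
\prod_{j=1}^N\sin\Big(\frac{\pi F(x+\delta y_j)}{2H(y_j)}\Big)
$$
vanishes on $B_a$ and equals $1$ at $z$. Apply \eqref{local} to it, and use \eqref{two} and \eqref{good}. This gives
$$
\min_jH(y_j)^2\le CW\sum_je(y_j)\le CW\mathcal E .
$$
The same bound is trivial if some $H(y_j)$ is zero. By the second inequality in \eqref{good}, $\bar H^2\le CW\mathcal E$.\hfill$\square$

\end{document}
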